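\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hyphens]{url}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Skew}{Skew}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}

\begin{document}
\title[Skew morphisms of cyclic $2$-groups]{A short proof of the enumeration of skew morphisms of cyclic $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachrat\'y recently proved that for $e\geq 3$ the cyclic group of order $2^e$ has exactly $(7\cdot 4^{e-2}+8)/6$ skew morphisms. We give a short and self-contained proof. We show that a skew morphism $\varphi$ of $\ZZ_{2^e}$ is determined by $s=\varphi(1)$ and $2w=\varphi(2)$, and that the pairs which occur are exactly the pairs of odd residues such that $s-1$ divides $w-1$ and $w+1$ divides $s+1$ in $\ZZ_{2^{e-1}}$. All of these skew morphisms are given by a single formula.
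\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a finite group. A permutation $\varphi$ of $B$ is a \emph{skew morphism} if it fixes the identity and there is an integer-valued function $\pi_\varphi$ on $B$, called a \emph{power function}, such that $\varphi(xy)=\varphi(x)\varphi^{\pi_\varphi(x)}(y)$ for all $x,y\in B$. The values of $\pi_\varphi$ matter only modulo the order $\ord(\varphi)$ of the permutation. For the additive group $\ZZ_n$ the defining identity reads
\begin{equation}\label{eq:skew}
\varphi(x+y)=\varphi(x)+\varphi^{\pi_\varphi(x)}(y),
\end{equation}
and we denote the number of skew morphisms of this group by $\Skew(n)$.

The notion is due to Jajcay and \v{S}ir\'a\v{n}~\cite{JajcaySiran}, who used it to characterise regular Cayley maps. It also describes the groups that factorise as a product of $B$ and a cyclic core-free complement; see Conder, Jajcay and Tucker~\cite{CJT}.

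For odd primes $p$, the skew morphisms of cyclic $p$-groups were classified and counted by Kov\'acs and Nedela~\cite{KN2017}. For $p=2$, Du, Hu and Lucchini~\cite{DuHuLu} classified the corresponding product groups, and Hu~\cite{Hu} has recently given explicit formulas for the skew morphisms whose power function takes four values modulo the order. The total number was determined by Bachrat\'y~\cite{Bachraty}, who confirmed a pattern that Conder and Kov\'acs had found by computer.

\begin{theorem}[\cite{Bachraty}]\label{thm:main}
We have $\Skew(2^e)=4\Skew(2^{e-1})-4$ for all $e\geq 4$, and $\Skew(2^e)=(7\cdot 4^{e-2}+8)/6$ for all $e\geq 3$.
\end{theorem}

The proof in~\cite{Bachraty} counts the lifts of each skew morphism of $\ZZ_{2^{e-1}}$ to $\ZZ_{2^e}$. It first lists the skew morphisms of order at most $4$, and then uses two long double inductions, on $e$ and on the order, to bound the number of lifts and to construct them. Our purpose is to give a simpler proof. We obtain Theorem~\ref{thm:main} in a few lines from the following non-recursive classification.

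\begin{theorem}\label{thm:class}
Let $e\geq 2$. The assignment $\varphi\mapsto(\varphi(1),\varphi(2)/2)$ is a bijection from the set of skew morphisms of $\ZZ_{2^e}$ onto the set of pairs $(s,w)\in\ZZ_{2^e}\times\ZZ_{2^{e-1}}$ of odd residues such that
\begin{equation}\label{eq:adm}
s-1\mid w-1\quad\text{and}\quad w+1\mid s+1\qquad\text{in the ring }\ZZ_{2^{e-1}}.
\end{equation}
\end{theorem}

Two ideas in the proof come from earlier work. The use of $\varphi(1)$ and $\varphi(2)$ to tell lifts apart is due to Bachrat\'y, and the injectivity in Theorem~\ref{thm:class} is equivalent to~\cite[Theorem~5.4]{Bachraty}. We deduce it from one linear equation over $\FF_2$. The idea of conjugating a multiplication by the map $x\mapsto 1+q+\dots+q^{x-1}$ is due to Kov\'acs and Nedela~\cite{KN2017}, who used it for odd $p$. For $p=2$ and $q\equiv 3\pmod 4$ this map is no longer a permutation, but we show that after enlarging the modulus the construction yields every skew morphism, with no induction and no case distinction. Apart from elementary group theory and linear algebra, the only result used without proof is Hensel's lemma.

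Sections~\ref{sec:preli} and~\ref{sec:prop} contain the basic facts that we need. In Section~\ref{sec:upper} we prove that \eqref{eq:adm} is necessary and that the pair $(s,w)$ determines $\varphi$. In Section~\ref{sec:exi} we realise every such pair and carry out the count. Some consequences are noted in Section~\ref{sec:rem}.

\section{Preliminaries}\label{sec:preli}

Let $\varphi$ be a skew morphism of $\ZZ_n$, let $\tau$ be the translation $x\mapsto x+1$, and let $A=\langle\tau\rangle$. We compose permutations from right to left, so that \eqref{eq:skew} becomes
\begin{equation}\label{eq:comm}
\varphi\tau^x=\tau^{\varphi(x)}\varphi^{\pi_\varphi(x)}.
\end{equation}
Hence the set $G=A\langle\varphi\rangle$ is closed under left multiplication by $\tau$ and $\varphi$, and so it is the group generated by them. The stabiliser of $0$ in $G$ is $\langle\varphi\rangle$. We keep this notation throughout. The first lemma is known (see~\cite{CJT,KN2011}), and we include the short argument.

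\begin{lemma}\label{lem:meet}
If $n\geq 2$, then $A\cap\varphi A\varphi^{-1}$ is non-trivial.
\end{lemma}
\begin{proof}
Let $H$ be the stabiliser of $1$ in $\langle\varphi\rangle$. Then $H$ and $\tau H\tau^{-1}$ are subgroups of the same order in the stabiliser of $1$ in $G$, which is the cyclic group $\tau\langle\varphi\rangle\tau^{-1}$. So $\tau$ normalises $H$, and therefore $H$ fixes every point. Thus $\ord(\varphi)$ is the length of the cycle of $\varphi$ through $1$, which is less than $n$. It follows that $|G|<n^2$, and so any two subgroups of order $n$ in $G$ meet non-trivially.
\end{proof}

For integers $q\geq 1$ and $x\geq 0$ put $[x]_q=1+q+\dots+q^{x-1}$, with $[0]_q=0$. We will freely use the identities
\[
[x+y]_q=[x]_q+q^x[y]_q,\qquad [xy]_q=[x]_q\,[y]_{q^x},\qquad q^x=1+(q-1)[x]_q.
\]
We write $v$ for the $2$-adic valuation. The first part of the next lemma is the familiar formula for lifting the exponent.

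\begin{lemma}\label{lem:q}
Let $q$ be an odd positive integer, let $d=2^{v(q+1)}$, and let $e\geq 1$. Then:
\begin{enumerate}
\item[(a)] $[x]_q$ is odd for odd $x$, and $v([x]_q)=v(x)+v(q+1)-1$ for even $x>0$; so $v([x]_q)\geq v(x)$ for all $x>0$, with equality if $q\equiv 1\pmod 4$;
\item[(b)] the map $x\mapsto[x]_q$ induces a bijection from $\ZZ_{2^e}$ onto
\[
X=\{z\in\ZZ_{2^{e-1}d} : z\equiv 0\text{ or }1\pmod d\};
\]
in particular, it permutes $\ZZ_{2^e}$ if $q\equiv 1\pmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $[x]_q\equiv x\pmod 2$. If $x=2^jm$ with $j\geq 1$ and $m$ odd, then
\[
[x]_q=(1+q)(1+q^2)\cdots(1+q^{2^{j-1}})\,[m]_{q^{2^j}},
\]
and (a) follows since odd squares are congruent to $1$ modulo $4$. For $x>y$, part (a) shows that $[x]_q-[y]_q=q^y[x-y]_q$ is divisible by $2^{e-1}d$ if and only if $2^e$ divides $x-y$. So the map in (b) is well defined and injective. Its image lies in $X$ because $q\equiv-1\pmod d$, and $|X|=2^e$.
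\end{proof}

\section{Properties of skew morphisms of cyclic $2$-groups}\label{sec:prop}

From now on $n=2^e$ and $K=2^{e-1}$, where $e\geq 1$. The facts in this section also appear in~\cite[Section~3]{Bachraty}. Here we read them off from the group $G$.

\begin{lemma}\label{lem:basic}
Let $\varphi$ be a skew morphism of $\ZZ_n$. Then:
\begin{enumerate}
\item[(a)] $\varphi(x+K)=\varphi(x)+K$ for all $x$, and $\varphi$ induces a skew morphism of $\ZZ_m$ for every divisor $m$ of $n$; in particular, $\varphi$ preserves parity;
\item[(b)] $G$ is a $2$-group;
\item[(c)] the values of $\pi_\varphi$ can be chosen to be odd positive integers, with $\pi_\varphi(2)\equiv 1\pmod 4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:meet} the cyclic $2$-groups $A$ and $\varphi A\varphi^{-1}$ have the same involution, so $\varphi$ commutes with $\tau^K$. Hence $\varphi$ induces a permutation $\varphi'$ of $\ZZ_K$, which inherits \eqref{eq:skew}, and repeating this step gives (a). By induction, $\ord(\varphi')$ is a power of $2$. The permutation $\varphi^{\ord(\varphi')}$ preserves each pair $\{x,x+K\}$, so its square is trivial. Since $|G|=n\ord(\varphi)$, this proves (b).

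By (b) there is a chain of subgroups from $G$ down to $A$, each of index $2$ in the previous one. A subgroup $H$ containing $A$ equals $A(H\cap\langle\varphi\rangle)$, so the chain is $G,\ A\langle\varphi^2\rangle,\ A\langle\varphi^4\rangle,\dots$. A subgroup of index at most $2$ is normal and contains all squares. Therefore $g=\varphi\tau\varphi^{-1}$ lies in $A\langle\varphi^2\rangle$, and $g^2$ lies in $A\langle\varphi^4\rangle$. By \eqref{eq:comm} we have $g^x=\tau^{\varphi(x)}\varphi^{\pi_\varphi(x)-1}$. Hence $\varphi^{\pi_\varphi(x)-1}\in\langle\varphi^2\rangle$ for all $x$ and $\varphi^{\pi_\varphi(2)-1}\in\langle\varphi^4\rangle$, which gives (c).
\end{proof}

In the next section all power functions are chosen as in Lemma~\ref{lem:basic}(c).

\section{Proof of Theorem~\ref{thm:main}: Upper bound}\label{sec:upper}

The two conditions in \eqref{eq:adm} come from the following observation.

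\begin{lemma}\label{lem:two}
Let $\varphi$ be a skew morphism of $\ZZ_n$. If $2\varphi(1)=2$ or $\varphi(2)=-2$, then $\varphi(2)=2\varphi(1)$.
\end{lemma}
\begin{proof}
Put $s=\varphi(1)$. Since $\varphi(2)=s+\varphi^{\pi_\varphi(1)}(1)$ and $\pi_\varphi(1)$ is odd, it is enough to show that $\varphi(s)=1$. If $2s=2$, then $s\in\{1,1+K\}$, and this follows from Lemma~\ref{lem:basic}(a).

Suppose that $\varphi(2)=-2$. Then $0=\varphi(2-2)=-2+\varphi^{\pi_\varphi(2)+1}(2)$. So the length of the cycle of $\varphi$ through $2$ is a power of $2$ dividing $\pi_\varphi(2)+1$, and hence it is at most $2$. Thus every odd power of $\varphi$ sends $2$ to $-2$, and \eqref{eq:skew} gives $\varphi(x+2)=\varphi(x)-2$ for all $x$. As $s$ is odd, we obtain $\varphi(s)=\varphi(1)-(s-1)=1$.
\end{proof}

\begin{proposition}\label{prop:nec}
Let $e\geq 2$ and let $\varphi$ be a skew morphism of $\ZZ_n$. Then $\varphi(1)=s$ and $\varphi(2)=2w$ for odd residues $s\in\ZZ_n$ and $w\in\ZZ_K$ satisfying \eqref{eq:adm}.
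\end{proposition}
\begin{proof}
Since $\varphi$ preserves parity, $s=\varphi(1)$ is odd and $\varphi(2)=2w$ for a unique $w\in\ZZ_K$. Let $m$ be either $\gcd(s-1,K)$ or $\gcd(w+1,K)$. In both cases Lemma~\ref{lem:two} applies to the skew morphism induced on $\ZZ_{2m}$, and gives $w\equiv s\pmod m$. Thus $\gcd(s-1,K)$ divides $w-1$, and $\gcd(w+1,K)$ divides $s+1$. These are the conditions \eqref{eq:adm}, and the first of them shows that $w$ is odd.
\end{proof}

We turn to uniqueness, and assume for the next lemma that $e\geq 3$. Let $V$ be the vector space of functions $\ZZ_K\to\FF_2$, which we also regard as functions of period $K$ on $\ZZ_n$. Given a skew morphism $\varphi$ of $\ZZ_n$, define linear operators on $V$ by
\[
(Tf)(x)=f(x+1),\qquad (Pf)(x)=f(\varphi(x)),\qquad \Delta=T-1,
\]
and put $V_i=\ker\Delta^i$. Since $\Delta^{2^j}=T^{2^j}-1$, the space $V_{2^j}$ consists of the functions of period $2^j$. The first part of the lemma is a standard property of this permutation module.

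\begin{lemma}\label{lem:flag}
With this notation:
\begin{enumerate}
\item[(a)] the only $T$-invariant subspaces of $V$ are $V_0,\dots,V_K$, and we have $\dim V_i=i$ and $(P-1)V_i\subseteq V_{i-1}$ for $1\leq i\leq K$;
\item[(b)] if $\varphi^i$ and $\varphi^j$ agree modulo $K$, then there is $\varepsilon\in\{0,1\}$ such that $\varphi^i(x)=\varphi^j(x)+\varepsilon Kx$ for all $x\in\ZZ_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $\Delta$ is nilpotent, and its kernel consists of the constants. So it has a single Jordan block, its invariant subspaces are the $V_i$, and $\dim V_i=i$. By Lemma~\ref{lem:basic}(b) the group $\langle T,P\rangle$ is a $2$-group, so it is unitriangular with respect to some complete flag of $V$. This flag is $T$-invariant, so it consists of the $V_i$. This proves (a).

Let $U$ be the set of all $f\in V$ for which the permutation $x\mapsto x+Kf(x)$ of $\ZZ_n$ belongs to $G$. Composing such permutations adds the functions, and conjugating by $\tau$ translates them, so $U$ is a $T$-invariant subspace. The functions $f\in U$ with $f(0)=0$ correspond to an elementary abelian subgroup of the cyclic group $\langle\varphi\rangle$. Hence $\dim U\leq 2$, and $U\subseteq V_2$ by (a). Now $\varphi^{i-j}$ corresponds to some $f\in U$ with $f(0)=0$, and as $f$ has period $2$, we have $\varphi^{i-j}(x)=x+\varepsilon Kx$. Applying $\varphi^j$ and using Lemma~\ref{lem:basic}(a) gives (b).
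\end{proof}

\begin{theorem}\label{thm:unique}
Let $e\geq 2$. If two skew morphisms $\varphi$ and $\psi$ of $\ZZ_n$ agree at $1$ and at $2$, then $\varphi=\psi$.
\end{theorem}
\begin{proof}
For $e=2$ the two permutations agree at three of the four points, so let $e\geq 3$. By induction, $\varphi$ and $\psi$ agree modulo $K$. By Lemma~\ref{lem:basic}(a) we may therefore write $\psi(x)=\varphi(x)+Kf(x)$, where $f\in V$ and $f(0)=f(1)=f(2)=0$, and iterating gives
\[
\psi^j(x)=\varphi^j(x)+K\sum_{i=0}^{j-1}f(\varphi^i(x)).
\]
Let $a\in\{1,2\}$. By \eqref{eq:skew}, the permutation $\varphi^{\pi_\varphi(a)}$ agrees modulo $K$ with $\psi^{\pi_\psi(a)}$, and hence with $\varphi^{\pi_\psi(a)}$. Expand $\psi(a+x)$ and $\varphi(a+x)$ by \eqref{eq:skew} and subtract. By Lemma~\ref{lem:flag}(b) we obtain, for some constant $\varepsilon_a\in\FF_2$ and all $x$,
\begin{equation}\label{eq:lin}
f(x+a)=\sum_{i=0}^{\pi_\psi(a)-1}f(\varphi^i(x))+\varepsilon_a x.
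\end{equation}

Take $a=2$ and write $\pi_\psi(2)=4k+1$. Then \eqref{eq:lin} shows that
\[
\Delta^2f\in(P+P^2+\dots+P^{4k})f+V_2.
\]
The operator in parentheses is a polynomial in $P$ divisible by $1+P+P^2+P^3=(P-1)^3$. So if $f\in V_r$ with $5\leq r\leq K$, then $\Delta^2f\in V_{r-3}$ by Lemma~\ref{lem:flag}(a), that is, $f\in V_{r-1}$. It follows that $f\in V_4$. Thus $f$ has period $4$, and in particular it vanishes on all even elements. As $\varphi$ preserves parity, \eqref{eq:lin} with $a=1$ and $x=2$ now gives $f(3)=0$. Hence $f=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Existence}\label{sec:exi}

Throughout this section $e\geq 2$. We first describe the construction, and then choose its two parameters.

\begin{lemma}\label{lem:construct}
Let $q$ and $u$ be odd positive integers, let $d=2^{v(q+1)}$, and let $M=dK$. Suppose that $d$ divides $u-1$ and that $\gcd(u+1,K)$ divides $q-1$. Then the congruence
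\begin{equation}\label{eq:formula}
[\varphi(x)]_q\equiv u\,[x]_q\pmod M
\end{equation}
defines a skew morphism $\varphi$ of $\ZZ_n$.
\end{lemma}
\begin{proof}
Since $u\equiv 1\pmod d$, multiplication by $u$ permutes the set $X\subseteq\ZZ_M$ of Lemma~\ref{lem:q}(b). So \eqref{eq:formula} defines a permutation of $\ZZ_n$ that fixes $0$. We now calculate in $\ZZ_M$, where $[x]_q$ and $q^x=1+(q-1)[x]_q$ depend only on $x$ modulo $n$.

For a fixed $x$ we have
\begin{equation}\label{eq:diff}
q^{\varphi(x)}-q^x=(q-1)(u-1)[x]_q.
\end{equation}
By assumption $q-1$ is an integer combination of $u+1$ and $K$, and $K(u-1)=0$ in $\ZZ_M$. So the right-hand side of \eqref{eq:diff} is a multiple of $u^2-1$. As $q$ is a unit, it follows that $q^x=q^{\varphi(x)}\bigl(1+(u^2-1)z\bigr)$ for some $z\in\ZZ_M$. Since $u^2\equiv 1\pmod 4$, the last assertion of Lemma~\ref{lem:q}(b) allows us to write $z=[j]_{u^2}$, and then $q^x=q^{\varphi(x)}u^{2j}$. For every $y$ we obtain
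\begin{align*}
[\varphi(x+y)]_q&=u[x]_q+uq^x[y]_q\\
&=[\varphi(x)]_q+q^{\varphi(x)}u^{2j+1}[y]_q=[\varphi(x)+\varphi^{2j+1}(y)]_q.
\end{align*}
Hence \eqref{eq:skew} holds with $\pi_\varphi(x)=2j+1$.
\end{proof}

\begin{theorem}\label{thm:exi}
Let $s\in\ZZ_n$ and $w\in\ZZ_K$ be odd residues satisfying \eqref{eq:adm}. Then one of the skew morphisms in Lemma~\ref{lem:construct} has $\varphi(1)=s$ and $\varphi(2)=2w$.
\end{theorem}
\begin{proof}
By the first condition in \eqref{eq:adm} we can represent $s$ and $w$ by positive integers such that $w-1=\ell(s-1)$ for some integer $\ell\geq 1$. Consider the polynomial
\[
F(z)=-1+\sum_{i=1}^{2\ell-1}z^{1+i(s-1)}.
\]
The sum has an odd number of terms, all of odd degree, so $F(1)$ is even and $F'(1)$ is odd. By Hensel's lemma, a simple root modulo $2$ lifts to a root modulo every power of $2$. So there is an odd positive integer $q$ with $F(q)\equiv 0\pmod K$.

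Put $u=[s]_q$. Since $s-1$ is even, $u-1=q[s-1]_q$ is divisible by $q+1$, which gives the first hypothesis of Lemma~\ref{lem:construct}. Next, we have
\[
(1+q)[w]_{q^2}=[2w]_q=1+q+q^2[2\ell(s-1)]_q=1+q+q(u-1)[2\ell]_{q^{s-1}}.
\]
As $q[2\ell]_{q^{s-1}}=F(q)+1+q$, the right-hand side is $(1+q)u+(u-1)F(q)$. Dividing by $1+q$, we find that
\begin{equation}\label{eq:w}
[w]_{q^2}\equiv u\pmod K.
\end{equation}

By \eqref{eq:w}, Lemma~\ref{lem:q}(a) and the second condition in \eqref{eq:adm}, in the ring $\ZZ_K$ each of the elements
\[
q^2u+1=[w+1]_{q^2},\qquad w+1,\qquad s+1,\qquad [s+1]_q=qu+1
\]
divides the next. So $qu+1\equiv c(q^2u+1)\pmod K$ for some integer $c$. Modulo $\gcd(u+1,K)$ this becomes $(1-q)\bigl(1-c(1+q)\bigr)\equiv 0$. The second factor is odd, so $\gcd(u+1,K)$ divides $q-1$, and Lemma~\ref{lem:construct} applies.

The resulting skew morphism has $\varphi(1)=s$, since $[s]_q=u[1]_q$. Multiplying \eqref{eq:w} by $1+q$ gives $[2w]_q\equiv u[2]_q\pmod M$, and so $\varphi(2)=2w$.
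\end{proof}

Proposition~\ref{prop:nec} and Theorems~\ref{thm:unique} and~\ref{thm:exi} together prove Theorem~\ref{thm:class}. It remains to count the pairs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N(K)$ be the number of pairs of odd residues $(s,w)\in\ZZ_K\times\ZZ_K$ satisfying \eqref{eq:adm}. By Theorem~\ref{thm:class} we have $\Skew(2^e)=2N(K)$. For $K=4$ the pairs are $(1,1)$, $(3,1)$ and $(3,3)$, so $\Skew(8)=6$.

Let $K\geq 8$. Every solution modulo $K$ is one of the four lifts of a solution modulo $K/2$. For $a,b\in\ZZ_K$, the relation $a\mid b$ holds modulo $K/2$ but fails modulo $K$ exactly when $a=0$ and $b=K/2$; indeed, $\gcd(a,K)=\gcd(a,K/2)$ unless $a=0$. So the only lifts that are not solutions are
\[
(1,\,1+K/2)\qquad\text{and}\qquad(-1+K/2,\,-1),
\]
which lie above the distinct solutions $(1,1)$ and $(-1,-1)$. Hence $N(K)=4N(K/2)-2$, that is, $\Skew(2^e)=4\Skew(2^{e-1})-4$ for $e\geq 4$. It follows that $\Skew(2^e)-\frac43=4^{e-3}\bigl(6-\frac43\bigr)=\frac76\cdot 4^{e-2}$ for all $e\geq 3$, as required.
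\end{proof}

\section{Remarks}\label{sec:rem}

The last proof also recovers the pattern observed by Conder and Kov\'acs and established in~\cite{Bachraty}. For $e\geq 4$, the two excluded pairs lie above the identity of $\ZZ_{2^{e-1}}$ and the automorphism $x\mapsto(2^{e-2}-1)x$. So these two skew morphisms have two lifts to $\ZZ_{2^e}$ each, and all the others have four.

By Theorems~\ref{thm:unique} and~\ref{thm:exi}, every skew morphism of $\ZZ_{2^e}$ with $e\geq 2$ has the form \eqref{eq:formula}. Its order is then the multiplicative order of $u$ modulo $M$. By \eqref{eq:diff}, its kernel, that is, the set of all $x$ with $\pi_\varphi(x)\equiv 1\pmod{\ord(\varphi)}$, is given by the congruence $(q-1)(u-1)[x]_q\equiv 0\pmod M$. The bijection $x\mapsto[x]_q$ turns $\tau$ and $\varphi$ into the restrictions to $X$ of the affine maps $z\mapsto qz+1$ and $z\mapsto uz$ of $\ZZ_M$. In particular, the commutator subgroup of $G$ is cyclic.

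As an example, let $n=8$ and $(s,w)=(3,1)$. We may take $\ell=2$, so that $F(z)=z^3+z^5+z^7-1$, and then $q=3$, $u=13$ and $M=16$. The values of $[x]_3$ modulo $16$ for $x=0,\dots,7$ are $0,1,4,13,8,9,12,5$. Multiplication by $13$ fixes the even values and induces the cycle $(1,13,9,5)$ on the odd ones. This gives the skew morphism $(1,3,5,7)$ of $\ZZ_8$.

\end{document}
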